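\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\gs}{\mathsf{g}}
\DeclareMathOperator{\supp}{supp}

\title[One source and one sensor]{Coefficient determination for a non-linear Schr\"odinger equation from one source and one sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the coefficients $V(t,x)$ and $\beta(t,x)$ in the equation $(i\p_t+\Delta_g+V)u+\beta u^2=f$. Lassas, Oksanen, Sahoo, Salo and Tetlow recovered them from the whole source-to-solution map near the boundary of an admissible manifold, assuming that $\beta\neq0$ on the support of $V$. We show that one real function of time is enough. On any closed manifold and any convex domain, a single generic source in an arbitrarily small open set, observed through the intensity $|u(t,z)|^2$ at one arbitrary point $z$, determines $\beta$. It determines $V$ under the same support hypothesis. On an arbitrary compact manifold with boundary, one source and finitely many sensors near the boundary suffice, and admissibility is not needed. The result fails for smooth sources, and in general it fails without the support hypothesis.
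\end{abstract}
\subjclass[2020]{35R30, 35Q55, 58J40}
\keywords{Inverse problem, nonlinear Schr\"odinger equation, single measurement, Gaussian wave packet}
\maketitle

\section{Introduction and main results}

Fix $T>0$ and a compact connected Riemannian manifold $(M,g)$ of dimension $n\ge2$, with interior $M^\circ$ and with smooth, possibly empty, boundary. For complex valued $V,\beta\in C_c^\infty([0,T]\times M^\circ)$ consider the problem
\begin{equation}\label{NLS}
\begin{cases}
(i\p_t+\Delta_g+V)u+\beta u^2=f&\text{in }(0,T)\times M,\\
u=0&\text{on }(0,T)\times\p M,\\
u(0,\cdot)=0&\text{in }M.
\end{cases}
\end{equation}
The source acts in a non-empty open set $\omega\subset M^\circ$. We fix an integer $\kappa$ with $2\kappa>(n+1)/2$ and take $f$ in the Hilbert space
\[
X=\text{the closure of }C_c^\infty((0,T)\times\omega)\text{ in }H^{2\kappa}((0,T)\times M).
\]
The solution is unique and continuous whenever it exists, and it exists for all small $f$; see Section \ref{sec2}.

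Lassas, Oksanen, Sahoo, Salo and Tetlow \cite[Theorem 1.2]{LOSST} proved that $V$ and $\beta$ are determined by the map $L_{\beta,V}:f\mapsto u|_{(0,T)\times\Omega}$. There $\Omega$ is a neighbourhood of $\p M$ on which the coefficients vanish, and $f$ runs over all small sources in $\Omega$. They assume that $\beta\ne0$ on $\supp V$. They also assume that $M$ is \emph{admissible}: in particular, through each point there must pass two orthogonal geodesics that reach the boundary in both directions.

The aim of this article is to replace the map $L_{\beta,V}$ by the modulus of one solution at one point, and to remove admissibility. The Euclidean statement is the following.

\begin{theorem}\label{thm:E}
Let $M\subset\R^n$ be a compact convex domain with smooth boundary, let $\omega\subset M^\circ$ be open and non-empty, and let $z\in M^\circ$. There is a dense $G_\delta$ set $\mathcal G\subset X$ with the following property. Let $f\in\mathcal G$, let $V_j,\beta_j\in C_c^\infty([0,T]\times M^\circ)$ satisfy $\supp V_j\subset\supp\beta_j$, and let $u_j$ solve \eqref{NLS} with coefficients $V_j,\beta_j$, for $j=1,2$. Then
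\[
|u_1(t,z)|=|u_2(t,z)|\ \text{ for all }t\in(0,T)\quad\Longrightarrow\quad(\beta_1,V_1)=(\beta_2,V_2).
\]
\end{theorem}

On a manifold we only ask that waves can travel between the source, the unknown region and the sensors. The set of sensors is denoted by $\Gamma\subset M^\circ$.

\begin{definition}\label{def:ill}
A \emph{ray} is a unit speed curve of positive length which is a geodesic in $M^\circ$, meets $\p M$ only transversally and at isolated times, and is reflected there by the usual law. An open set $U\subset M^\circ$ is \emph{illuminated} by $(\omega,\Gamma)$ if every point of $\Gamma$ is joined to $\omega$ by a ray, and almost every point of $U$ is joined by a ray to $\omega$ and by a ray to $\Gamma$.
\end{definition}

There are two basic examples.
\begin{enumerate}
\item[(A)] Suppose that $M$ is closed, or is a convex domain, or has strictly convex boundary. Then any two interior points are joined by a geodesic in $M^\circ$. Hence $M^\circ$ is illuminated by $(\omega,\{z\})$ for \emph{every} $\omega$ and \emph{every} $z$.
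\item[(B)] Let $M$ be \emph{any} compact connected manifold with non-empty boundary, let $\Omega$ be an open neighbourhood of $\p M$, and put $\omega=\Omega\cap M^\circ$. For $p\in M\setminus\Omega$ choose $z\in\omega$ on a shortest geodesic from $p$ to $\p M$. The point $z$ is not conjugate to $p$, so it is joined by geodesics to all points near $p$. By compactness, a neighbourhood of $M\setminus\Omega$ is illuminated by $(\omega,\Gamma)$ for some \emph{finite} set $\Gamma\subset\omega$.
\end{enumerate}

The main result is as follows.

\begin{theorem}\label{thm:main}
Let $U$ be illuminated by $(\omega,\Gamma)$. There is a dense $G_\delta$ set $\mathcal G\subset X$ with the following property. Let $f\in\mathcal G$, let $V_j,\beta_j\in C_c^\infty([0,T]\times U)$, and let $u_j$ solve \eqref{NLS} with coefficients $V_j,\beta_j$, for $j=1,2$. Suppose that
\begin{equation}\label{data}
|u_1|=|u_2|\quad\text{on }(0,T)\times\Gamma.
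\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\beta_1=\beta_2$;
\item[(ii)] if $V_1=V_2$ outside $\supp\beta_1$, then $V_1=V_2$ everywhere.
\end{enumerate}
\end{theorem}

The set $\mathcal G$ does not depend on the coefficients, and the coefficients need not be known near the source or the sensors. By (A), Theorem \ref{thm:E} is a special case, and it holds unchanged on every closed manifold. Since $\mathcal G$ contains arbitrarily small sources, (B) gives \cite[Theorem 1.2]{LOSST} without admissibility, and with $L_{\beta,V}$ replaced by the modulus of one solution at finitely many points.

In some geometries it is enough that $\beta$ be non-zero somewhere at each time, or that the sensor be a small ball.

\begin{theorem}\label{thm:ray}
Assume either that $M\subset\R^n$ is convex and $\omega\cup\p M$ is a neighbourhood of $\p M$, or that $M$ is closed and has Anosov geodesic flow. Let $\Gamma\ne\emptyset$ and $U=M^\circ$. Under the hypotheses of Theorem \ref{thm:main}, one has $V_1=V_2$ provided that for each $t\in(0,T)$ either $\beta_1(t,\cdot)\not\equiv0$ or $V_1(t,\cdot)=V_2(t,\cdot)$. If $\Gamma$ has an interior point, then $V_1=V_2$ with no further assumption.
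\end{theorem}

One would like Theorem \ref{thm:main} to hold with a smooth source, and with no hypothesis in (ii). Both statements are false.

\begin{proposition}\label{prop:sharp}
\textup{(a)} Let $\Gamma$ be finite, let $f\in C_c^\infty((0,T)\times\omega)$, and let $u$ solve \eqref{NLS} with $\beta\not\equiv0$. There is a smooth $\tilde V\ne V$, equal to $V$ outside $\supp\beta$, such that the solution for $(\beta,\tilde V)$ agrees with $u$ on $(0,T)\times\Gamma$.

\textup{(b)} On the flat cylinder $M=[0,1]\times\mathbb S^1$ there are open sets $\omega,\Gamma$ which illuminate $M^\circ$, and potentials $V_1\ne V_2$ in $C_c^\infty([0,T]\times M^\circ)$, such that for $\beta_1=\beta_2=0$ and every $f\in X$ one has $u_1=u_2$ on $(0,T)\times\Gamma$.
\end{proposition}

In (b) the sets $\omega$ and $\Gamma$ are disjoint. We do not decide whether the hypothesis in (ii) can be dropped on every manifold when both sets fill a neighbourhood of the boundary. We also make no claim about stability.

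The idea of the proof is to let $k$ wave packets from $\omega$ collide at a point $(t_0,p)$. When $k$ is large, their velocities can be chosen so that the collision emits a new packet in any prescribed direction, even if only a narrow double cone at $p$ is accessible from $\omega$. We aim the new packet at the sensor. There it beats against a reference packet, at a time frequency which no other term of the same or lower order shares. The amplitude of the beat gives $\beta(t_0,p)^{k-1}$, and a lower order correction gives integrals of $V+2\beta u$ along rays. A generic source contains a dense family of such experiments, each at infinitely many scales.

\subsection{Earlier studies and related results}
The closest work is \cite{LOSST}. From it we take the use of resonant interactions, and the device of making one wave slow in order to isolate a truncated ray integral. Partial boundary data in Euclidean domains were later treated in \cite{LLZ,LUY,KLV}, and a fourth order equation on admissible manifolds in \cite{MPS}. These results use infinitely many inputs and observe the complex solution on an open subset of the manifold or of its boundary. For the linear equation, time-dependent potentials were recovered on simple manifolds in \cite{KT}, and from scattering data under a convexity assumption in \cite{Jia}. With non-zero initial data, Carleman estimates determine \emph{stationary} coefficients from few measurements; see \cite{BP} for the linear and \cite{AZ} for the non-linear equation.

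The use of non-linear interaction as a tool goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. For non-linear wave equations, disjoint sources and receivers were studied in \cite{FLO}, and observation at a single point, with many sources, in \cite{Tzou}. The idea of packing countably many experiments into one source of finite smoothness appears for linear wave equations in \cite{HLO,FK}. Recovering a phase by means of a reference wave is the principle of holography \cite{Gabor}. The wave packet calculus of Section \ref{sec:packets} is classical \cite{Hag,CR,Ral}, and the limit \eqref{soft} is an elementary analogue of the soft theorems for scattering amplitudes \cite{Wei}.

The article is organised as follows. Section \ref{sec2} treats the direct problem. Section \ref{sec3} computes the signal produced by one experiment. Theorem \ref{thm:main} is proved in Section \ref{sec4}, Theorem \ref{thm:ray} in Section \ref{sec5}, and Proposition \ref{prop:sharp} in Section \ref{sec6}.

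\section{The source-to-solution map}\label{sec2}

For even $l\ge0$ let $\D^l\subset H^l(M)$ be the domain of the power $l/2$ of the Dirichlet Laplacian. By a solution of \eqref{NLS} we mean one in $Y=C([0,T];\D^{2\kappa})$. Functions in $Y$ are bounded and continuous. Bounded solutions are unique, by Gronwall's inequality in $L^2(M)$.

Let $l>n/2$, and let $Q\in C([0,T];H^l)$ vanish near $\p M$. Put $P_Q=i\p_t+\Delta_g+Q$, and let $\Sol_QF$ be the solution of $P_Qw=F$ with zero initial and boundary values. Multiplication by $Q$ is bounded on $\D^l$, and $e^{it\Delta_g}$ is unitary there. Hence
\begin{equation}\label{energy}
\|\Sol_QF\|_{C([0,T];\D^l)}\le C\|F\|_{L^1(0,T;\D^l)},\qquad \|\beta vw\|_{\D^l}\le C\|v\|_{\D^l}\|w\|_{\D^l}.
\end{equation}
The first estimate also holds for $l=0$. Note that $X\subset L^1(0,T;\D^{2\kappa})$.

\begin{lemma}\label{lem:series}
Let $u$ solve \eqref{NLS} with $f\in X$, and put $Q=V+2\beta u$.
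\begin{enumerate}
\item[(a)] There is $C$, depending only on bounds for $Q$ and $\beta$ in $C([0,T];H^{2\kappa})$, such that for $\|F\|_X\le1/(2C)$ the source $f+F$ has the solution $u+\sum_{m\ge1}w_m$, where
\[
w_1=\Sol_QF,\qquad w_m=-\Sol_Q\Big(\beta\sum_{j=1}^{m-1}w_jw_{m-j}\Big),\qquad\|w_m\|_Y\le(C\|F\|_X)^m.
\]
\item[(b)] If $f\in C_c^\infty((0,T)\times\omega)$, then $u$ is smooth. For each $J$ there is $J'=J'(J,n)$ such that $\|u\|_{C^J}$ is bounded in terms of $f$, $\|u\|_Y$, and the $C^{J'}$ norms of $V$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $w$ of the two solutions must satisfy $P_Qw+\beta w^2=F$, and the series solves this equation term by term. Each $w_m$ is a sum of at most $4^m$ iterated products of $m$ copies of $w_1$, so (a) follows from \eqref{energy}. For (b), combine Gronwall's inequality in $\D^l$ with the Moser estimate $\|\beta u^2\|_{\D^l}\le C\|u\|_{L^\infty}\|u\|_{\D^l}$. Time derivatives are then read off from the equation.
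\end{proof}

Part (a) with $f=0$ gives existence for small sources.

In the rest of this section and in Section \ref{sec3}, $Q$ is smooth and $h>0$ is a small parameter. Each estimate there results from finitely many Taylor expansions and applications of \eqref{energy}. Consequently \emph{each estimate is uniform when $(Q,\beta)$ ranges over a ball of $C^J$, where $J$ depends on the estimate but not on $(Q,\beta)$ or on the ball}.

We say that a family $w=w_h$, vanishing near $t=0$, has \emph{energy} $E\in\R$ if for every even $l$ there is $d$ such that
\begin{equation}\label{hasE}
\big\|(h^{3/2}\p_t)^m\big(e^{iEt/h^2}w\big)\big\|_{C([0,T];\D^l)}=O(h^{-d})\qquad\text{for all }m\ge0.
\end{equation}

\begin{lemma}\label{lem:freq}
If $v$ and $w$ have energies $E$ and $E'$, then $\Sol_Qv$ has energy $E$ and $\beta vw$ has energy $E+E'$. The new exponents $d$ depend only on the old ones.
\end{lemma}

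\begin{proof}
The function $e^{iEt/h^2}\Sol_Qv$ solves an equation with operator $P_Q+E/h^2$. The real constant $E/h^2$ does not affect \eqref{energy}. Apply $(h^{3/2}\p_t)^m$ to the equation and use induction on $m$. The second claim follows from the Leibniz rule.
\end{proof}

\section{Interaction of wave packets}\label{sec3}

Fix $t_0\in(0,T)$ and introduce a new time $s$ by $t=t_0+hs/2$. Then
\[
h^2P_Q=2ih\p_s+h^2\Delta_g+h^2Q.
\]
The variable $s$ stays in a bounded interval. Expansions in powers of $h^{1/2}$ are truncated at a high finite order. An error is \emph{negligible} if, for any prescribed $K$, it is $O(h^K)$ in $H^K(M)$, uniformly in $s$, once the expansions are long enough.

\subsection{Gaussian wave packet construction}\label{sec:packets}
A \emph{trajectory} $\gamma(s)$ is a ray run at a constant positive speed. We write $\xi(s)$ for its velocity, identified with a covector, and $E=|\xi|^2$. A \emph{packet} along $\gamma$ is a function given in local coordinates by
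\begin{equation}\label{packet}
e^{i\varphi/h}\,b\Big(s,\frac{x-\gamma(s)}{\sqrt h}\Big),\qquad\varphi=\frac{Es}2+\xi(s)\cdot(x-\gamma(s)),\qquad b=\sum_{m\ge0}h^{m/2}b_m,
\end{equation}
times a cutoff equal to one near $\gamma(s)$. The terms $b_m(s,y)$ of the \emph{profile} $b$ are Schwartz functions of $y\in\R^n$, smooth in $s$. Near a reflection, a packet is the sum of two such expressions, an incident and a reflected one.

A \emph{Gaussian} is a function $ce^{iZy\cdot y}$ with $c\ne0$, $Z$ symmetric and $\operatorname{Im}Z>0$. A change of coordinates preserves the form \eqref{packet}. It acts on $b_0$ by a linear substitution and a factor $e^{iB(y)}$, with $B$ a real quadratic form, so it preserves Gaussians.

Apply $h^2P_Q$ to \eqref{packet} and expand the coefficients at $(t_0,\gamma(s))$. The terms of order $1$ cancel because $E=|\xi|^2$. Those of order $h^{1/2}$ cancel by the geodesic equations. What remains is
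\begin{equation}\label{profile}
h\,e^{i\varphi/h}\Big(2i\p_s+L_0+h^{1/2}L_1+h\big(L_2+Q(t_0,\gamma(s))\big)+h^{3/2}L_3+\cdots\Big)b.
\end{equation}
The $L_m(s)$ are differential operators in $y$ with polynomial coefficients, and $L_0,L_1,L_2$ do not depend on $Q$. Up to an additive scalar, $L_0$ is the Weyl quantization of a real quadratic form. The propagator of $2i\p_s+L_0$ is therefore continuous on Schwartz space and maps Gaussians to Gaussians \cite{Hag,CR}.

\begin{lemma}\label{lem:packet}
Let $\gamma$ be a trajectory.
\begin{enumerate}
\item[(a)] Prescribe a profile at a time $r$ with $\gamma(r)\in M^\circ$. It extends to a packet for $s\ge r$ which solves $P_Qv=0$ and $v|_{\p M}=0$ up to negligible errors. If $b_0(r,\cdot)$ is Gaussian, so is $b_0(s,\cdot)$. Modulo $O(h^{3/2})$, the profile is the one for $Q=0$ multiplied by
\[
1+\frac{ih}2\int_r^sQ(t_0,\gamma(s'))\,ds'.
\]
\item[(b)] Let $\gs(s,y)$ be a Gaussian leading profile as in \textup{(a)}. Let $\chi(s)$ be smooth and increase from $0$ to $1$ on an interval on which $\gamma$ lies in $\omega$. Let $F$ be $2ih^{-1}\chi'(s)$ times the packet with profile $\gs$. Then $F\in C_c^\infty((0,T)\times\omega)$ is independent of $Q$ and has energy $E$. Up to a negligible error, $\Sol_QF$ is a packet with $b_0=\chi\gs$. Where $\chi=1$, its profile is, modulo $O(h^{3/2})$, the one for $Q=0$ multiplied by
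\[
1+\frac{ih}2\int_{-\infty}^s\chi(s')Q(t_0,\gamma(s'))\,ds'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Between reflections, \eqref{profile} determines $b_0,b_1,\dots$ successively by Duhamel's formula. The potential first enters the equation for $b_2$, through the term $Q(t_0,\gamma(s))b_0$. It adds $\frac i2b_0\int_r^sQ$ to $b_2$.

Consider a reflection at time $s_1$, in boundary normal coordinates $(x',x^n)$ centred at $\gamma(s_1)$. Put $s=s_1+\sqrt h\,\sigma$ and $x'=\sqrt h\,y'$. On $x^n=0$ the incident and reflected phases have the same value and the same differential at the point of reflection. After the common oscillating factor is removed, each of the two traces has an expansion whose $m$-th term is
\[
e^{iB(\sigma,y')}\,b_m\big(s_1,(y',0)-\sigma\dot\gamma\big)+\text{terms determined by }b_0,\dots,b_{m-1}.
\]
Here $B$ is a real quadratic form and $\dot\gamma$ is the incident or the reflected velocity. By transversality, the linear map $(\sigma,y')\mapsto(y',0)-\sigma\dot\gamma$ is invertible. So the reflected $b_m(s_1,\cdot)$ can be chosen successively to cancel the incident trace. This rule is linear and takes a Gaussian $b_0$ to a Gaussian. It does not involve $Q$, which vanishes near $\p M$. This proves (a).

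In (b) the leading equation is $(2i\p_s+L_0)b_0=2i\chi'\gs$, and the same construction applies. The source has energy $E$ because $h^{3/2}\p_t=2\sqrt h\,\p_s$ and $\p_s(\varphi+Es/2)=\sqrt h\,\dot\xi\cdot y$. Subtract an extension of the negligible boundary trace from the packet. By \eqref{energy} with $l=0$, the result differs from $\Sol_QF$ by an arbitrarily high power of $h$ in $L^2$. Both functions are polynomially bounded in each $H^l$, by Lemma \ref{lem:freq}, so the difference is negligible by interpolation.
\end{proof}

The last argument, which passes from an approximate solution to the exact one, will be used again without comment.

\subsection{Resonant configurations}
Fix a unit vector $\xi_0\in\R^n$ and let
\[
\Sigma_k=\Big\{(\xi_1,\dots,\xi_k)\in(\R^n)^k:\ \sum_j\xi_j=\xi_0,\quad\sum_j|\xi_j|^2=1\Big\}.
\]
For $k\ge2$ this is a round sphere of dimension $n(k-1)-1\ge1$. A polynomial which is not identically zero on $\Sigma_k$ is therefore non-zero almost everywhere on it. The slices of $\Sigma_{k+1}$ with small fixed last entry are spheres which converge to $\Sigma_k$. Hence
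\begin{equation}\label{slice}
\begin{gathered}
\text{for }k\ge2,\ \xi\in\Sigma_k,\ \eta\in\R^n\text{ and small }\epsilon,\\
\text{there are points }(\xi(\epsilon),\epsilon\eta)\in\Sigma_{k+1}\text{ with }\xi(\epsilon)\to\xi\text{ as }\epsilon\to0.
\end{gathered}
\end{equation}

For $I\subset[k]=\{1,\dots,k\}$ put
\[
\xi_I=\sum_{j\in I}\xi_j,\qquad E_I=\sum_{j\in I}|\xi_j|^2,\qquad D_I=|\xi_I|^2-E_I.
\]
Let $A_I=1$ if $|I|=1$, and define recursively
\begin{equation}\label{amp}
N_I=\sum_{\emptyset\ne I'\subsetneq I}A_{I'}A_{I\setminus I'}\quad(|I|\ge2),\qquad A_I=\frac{N_I}{D_I}\quad(2\le|I|<k).
\end{equation}
The number $N_{[k]}$ will be the strength of the $k$-wave interaction.

\begin{lemma}\label{lem:res}
Let $k\ge2$. At almost every point of $\Sigma_k$:
\begin{enumerate}
\item[(a)] the numbers $|\xi_1|^2,\dots,|\xi_k|^2$ are linearly independent over $\mathbb Q$;
\item[(b)] $D_I\ne0$ whenever $2\le|I|<k$;
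\item[(c)] $N_{[k]}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum m_j|\xi_j|^2$ equals $m_1$ at $(\xi_0,0,\dots,0)$, and similarly for the other indices. So it vanishes identically only if all $m_j$ are zero, which gives (a). For (b), let two entries with indices in $I$ equal $\frac23\xi_0$, let one entry with index outside $I$ equal $-\frac13\xi_0$, and let the others vanish. This point lies in $\Sigma_k$ and has $D_I=8/9$.

Since $N_{[k]}$ is rational, for (c) it suffices to find one point of $\Sigma_k$ where (b) holds and $N_{[k]}\ne0$. We use induction, starting from $N_{[2]}=2$. Unfolding \eqref{amp} gives
\[
N_{[k]}=2^{k-1}\sum_{\mathcal T}\prod_{I\in\mathcal T}D_I^{-1}.
\]
The sum is over rooted binary trees with leaves $1,\dots,k$. Each tree is identified with the family of sets of leaves that lie below its vertices, the root and the leaves excluded.

Let $k\ge3$. Choose $\xi\in\Sigma_{k-1}$ satisfying (a)--(c), with no $\xi_j$ parallel to $\xi_0$. The rational function
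\[
R(\eta)=\sum_{j=1}^{k-1}\frac1{\eta\cdot\xi_j}-\frac1{\eta\cdot\xi_0}
\]
has a pole along $\xi_0^\perp$. So we can choose $\eta$ for which all the denominators and $R(\eta)$ are non-zero. Consider the points $(\xi(\epsilon),\epsilon\eta)\in\Sigma_k$ from \eqref{slice}. The only denominators which tend to zero are
\[
D_{\{j,k\}}=2\epsilon\,\eta\cdot\xi_j(\epsilon)\quad(j<k),\qquad D_{[k-1]}=-2\epsilon\,\eta\cdot(\xi_0-\epsilon\eta),
\]
and they are non-zero for small $\epsilon>0$. A tree contains at most one of these $k$ sets, because any two of them overlap without being nested. Deleting the leaf $k$ is a bijection from the trees containing a given one of them to all trees on $[k-1]$. Therefore
\begin{equation}\label{soft}
\lim_{\epsilon\to0}\epsilon N_{[k]}(\xi(\epsilon),\epsilon\eta)=R(\eta)N_{[k-1]}(\xi)\ne0.
\end{equation}
This proves (c).
\end{proof}

\subsection{Choice of the trajectories}

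\begin{definition}\label{def:exp}
An \emph{experiment} $e$ of order $k\ge1$ at $(t_0,p)\in(0,T)\times M^\circ$ consists of a sensor $z\in\Gamma$, numbers $\delta,s_0>0$, launch times $s_1,\dots,s_k<-\delta$ and $s_*<s_0-\delta$, and trajectories $\gamma_0,\gamma_1,\dots,\gamma_k,\gamma_*$ with the following properties.
\begin{enumerate}
\item[(E1)] $\gamma_0:[0,s_0]\to M$ has unit speed and runs from $p$ to $z$.
\item[(E2)] For $j\in\{1,\dots,k,*\}$, the trajectory $\gamma_j$ is defined on $[s_j,s_0]$ and lies in $\omega$ on $[s_j,s_j+\delta]$. Moreover $\gamma_1(0)=\dots=\gamma_k(0)=p$ and $\gamma_*(s_0)=z$.
\item[(E3)] No two of $\gamma_1,\dots,\gamma_k$ are at the same point at the same time $s\ne0$.
\item[(E4)] The velocities $\xi_j=\dot\gamma_j(0)$, $0\le j\le k$, satisfy $(\xi_1,\dots,\xi_k)\in\Sigma_k$. If $k\ge2$, the conclusions of Lemma \ref{lem:res} hold. The squared speeds $E_1,\dots,E_k,E_*$ are linearly independent over $\mathbb Q$.
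\end{enumerate}
\end{definition}

We call $\gamma_*$ the reference trajectory. All the trajectories extend slightly past $s_0$, and (E3) remains true there. Fix a smooth increasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and put $\chi_j(s)=\chi((s-s_j)/\delta)$. For a continuous function $q$ on $[0,T]\times M$ define
\begin{equation}\label{Theta}
\Theta_e(q)=\sum_{j=1}^k\int_{s_j}^0\chi_j\,q(t_0,\gamma_j)\,ds+\int_0^{s_0}q(t_0,\gamma_0)\,ds-\int_{s_*}^{s_0}\chi_*\,\overline{q(t_0,\gamma_*)}\,ds.
\end{equation}

\begin{lemma}\label{lem:exist}
Let $U$ be illuminated by $(\omega,\Gamma)$. For almost every $p\in U$ there is $k\ge4$ such that, for all $t_0\in(0,T)$:
\begin{enumerate}
\item[(a)] there are experiments of orders $k$ and $k+1$ at $(t_0,p)$;
\item[(b)] for each ray $\gamma$ from $\omega$ to $p$ there are experiments $e_\epsilon$ at $(t_0,p)$ such that $\epsilon\,\Theta_{e_\epsilon}(q)\to\int_\gamma q(t_0,\cdot)$ as $\epsilon\to0$, for every continuous $q$.
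\end{enumerate}
\end{lemma}

\begin{proof}
Call a non-zero vector in $T_pM$ \emph{complete} if its trajectory is defined for all real times. Call it \emph{incoming} if its trajectory, run backwards, reaches $\omega$. The incoming vectors form an open cone, because transversal reflections are stable under perturbation.

Almost every vector is complete, and the reflected geodesic flow preserves the Liouville measure \cite[Chapter 6]{CFS}. By Poincar\'e recurrence, almost every trajectory that visits $\omega$ does so at arbitrarily large times. Thus $-\theta$ is incoming for almost every incoming $\theta$. By Fubini's theorem and Definition \ref{def:ill}, almost every $p\in U$ has the following three properties:
\begin{itemize}
\item almost every vector in $T_pM$ is complete;
\item there is a unit vector $\theta\in T_pM$ such that both $\theta$ and $-\theta$ are incoming;
\item there is a ray $\gamma_0$ from $p$ to some $z\in\Gamma$.
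\end{itemize}
Fix such a point and let $\xi_0=\dot\gamma_0(0)$. For even $k$ put
\begin{equation}\label{config}
\xi_j^0=\frac1k\Big(\xi_0+(-1)^j\sqrt{k-1}\,\theta\Big),\qquad1\le j\le k.
\end{equation}
Then $\xi^0\in\Sigma_k$. We fix an even $k\ge4$ so large that all the $\xi_j^0$ are incoming.

We claim that for almost every pair $(\xi,\xi')\in(T_pM)^2$, the two trajectories are complete and do not collide at any time $s\ne0$. Fix a complete direction for $\xi$. Its ray passes through $p$ only countably often. So for almost every direction of $\xi'$ the two rays are complete and have no arc in common. They then meet only at countably many pairs $(\ell,\ell')$ of arc length parameters. A collision at $s\ne0$ forces $|\xi|/|\xi'|=\ell/\ell'$ for one of these pairs, and the claim follows.

For $m\ge4$, the projection of $\Sigma_m$ to two of its entries sends the surface measure to an absolutely continuous measure on $\R^{2n}$. Hence almost every point of $\Sigma_m$ has complete entries and satisfies (E3) and Lemma \ref{lem:res}. Any such point with incoming entries gives an experiment. Indeed, take for $\gamma_*$ a fixed ray from $\omega$ to $z$, run at a speed in $[1,2]$ for which (E4) holds, and take $\delta$ small. A small perturbation of \eqref{config} thus gives an experiment of order $k$.

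Now let $\gamma$ be a ray from $\omega$ to $p$, with length $L$ and final direction $\eta$. Take the points $(\xi^0(\epsilon),\epsilon\eta)\in\Sigma_{k+1}$ from \eqref{slice}, and move them by at most $\epsilon^2$ into the set of full measure just described. We obtain experiments $e_\epsilon$ of order $k+1$ in which $\delta,s_1,\dots,s_k$ do not depend on $\epsilon$ and $s_{k+1}=-L/\epsilon$. The integral along $\gamma_{k+1}$ in \eqref{Theta} equals $\epsilon^{-1}(\int_\gamma q(t_0,\cdot)+o(1))$. All the other integrals are bounded.
\end{proof}

\subsection{The signal at the sensor}

\begin{proposition}\label{prop:signal}
Let $e$ be an experiment of order $k$. There are
\begin{itemize}
\item sources $F_h\in C_c^\infty((0,T)\times\omega)$ with $\|F_h\|_X\to0$ as $h\to0$,
\item uniformly bounded linear functionals $\mathcal M_h$ on $C([0,T])$,
\item numbers $a>0$, $c\ne0$ and $J\in\mathbb N$,
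\item polynomials $c_1(\beta),c_2(\beta)$ in $\beta$ and its derivatives at $(t_0,p)$,
\end{itemize}
all depending only on $e$, with the following property. Put
\[
\Phi_h(\beta,Q)=c\,\beta(t_0,p)^{k-1}\Big(1+\frac{ih}2\Theta_e(Q)\Big)+h^{1/2}c_1(\beta)+h\,c_2(\beta).
\]
Let $f^0\in C_c^\infty((0,T)\times\omega)$ have the solution $u^0$, and assume that $\|V\|_{C^J}$, $\|\beta\|_{C^J}$ and $\|u^0\|_Y$ are at most $R$. Then for $h<h_0$ the source $f^0+F_h$ has a solution $\tilde u$, and
\begin{equation}\label{signal}
\Big|h^{-a}\mathcal M_h\big(|\tilde u(\cdot,z)|^2\big)-\Phi_h(\beta,V+2\beta u^0)\Big|\le Ch^{3/2}.
\end{equation}
Here $C$ and $h_0$ depend only on $e$, $f^0$ and $R$. For $k=1$, $\Phi_h$ does not depend on its first argument.
\end{proposition}

\begin{proof}
Put $Q=V+2\beta u^0$. The asserted uniformity follows from Lemma \ref{lem:series}(b), because the estimates below involve a number of derivatives of $Q$, $\beta$ and $u^0$ which depends only on $e$. The proof has four steps.
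\smallskip

\textbf{Step 1. Expansion of the intensity.} For $j\in\{1,\dots,k,*\}$ let $F_j$ be the source of Lemma \ref{lem:packet}(b) for $\gamma_j$, $\chi_j$ and a Gaussian $\gs_j$. Fix $d>0$ with $\|F_j\|_X=O(h^{-d})$. Put $a_1=0$ and $a_k=2k-5/2$ for $k\ge2$, and set
\[
N=d(k+2)+a_k+2,\qquad a=N(k+1)+a_k,\qquad F_h=h^N\sum_jF_j.
\]
For multi-indices $\alpha=(\alpha_1,\dots,\alpha_k,\alpha_*)$ define $v_\alpha$ as follows. Let $v_0=u^0$, let $v_\alpha=\Sol_QF_j$ if $\alpha$ is the $j$-th unit vector, and let
\begin{equation}\label{rec}
v_\alpha=-\Sol_Q\Big(\beta\sum_{0\ne\alpha'\lneq\alpha}v_{\alpha'}v_{\alpha-\alpha'}\Big)\qquad\text{if }|\alpha|\ge2.
\end{equation}
By Lemma \ref{lem:freq}, $v_\alpha$ has energy $\sum_j\alpha_jE_j$. Since $(N-d)(k+2)=a+2$, Lemma \ref{lem:series}(a) gives
\begin{equation}\label{intensity}
|\tilde u|^2=\sum_{|\alpha|+|\alpha'|\le k+1}h^{N(|\alpha|+|\alpha'|)}v_\alpha\overline{v_{\alpha'}}+O(h^{a+2})
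\end{equation}
uniformly on $[0,T]\times M$. We write $v_I$ for $v_\alpha$ when $\alpha$ is the indicator function of $I\subset[k]$, and $v_*=\Sol_QF_*$.
\smallskip

\textbf{Step 2. Selection of one term.} Let $\psi\in C_c^\infty(\R)$ be a function to be chosen in Step 4. Define
\[
\mathcal M_h(w)=\int w(t_0+hs/2)\,e^{i(1-E_*)(s-2s_0)/(2h)}\,\psi(\sigma)\,d\sigma,\qquad s=s_0+\sqrt h\,\sigma.
\]
Note that $\p_\sigma=\frac12h^{3/2}\p_t$. By \eqref{hasE}, the integrand for $w=v_\alpha\overline{v_{\alpha'}}(\cdot,z)$ is the product of $e^{i\nu\sigma/(2\sqrt h)}$, where
\[
\nu=E_1+\dots+E_k-E_*-\sum_j(\alpha_j-\alpha_j')E_j,
\]
and a function all of whose derivatives are bounded by one fixed power of $1/h$. If $\nu\ne0$, integration by parts shows that the integral is smaller than any power of $h$. By (E4), $\nu=0$ only if $\alpha-\alpha'=(1,\dots,1,-1)$. Only one term of \eqref{intensity} has this property. Hence
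\begin{equation}\label{oneterm}
h^{-a}\mathcal M_h\big(|\tilde u(\cdot,z)|^2\big)=h^{-a_k}\mathcal M_h\big(v_{[k]}\overline{v_*}(\cdot,z)\big)+O(h^2).
\end{equation}

\textbf{Step 3. The collision.} Suppose that $k\ge2$. By causality we need only consider times $s$ up to slightly past $s_0$. Use normal coordinates at $p$, and now write $s=\sqrt h\,\sigma$ and $x=\sqrt h\,y$. A \emph{burst} of frequency $(E,\xi)$ is a function
\begin{equation}\label{burst}
e^{i(\xi\cdot x-Es/2)/h}\sum_{m\ge0}h^{m/2}B_m(\sigma,y),
\end{equation}
cut off near $(s,x)=(0,0)$, where the $B_m$ are Schwartz functions on $\R^{1+n}$. On the amplitude of a burst, $h^2P_Q$ acts as
\[
E-|\xi|^2+\sum_{m\ge1}h^{m/2}R_m.
\]
The $R_m$ are differential operators with polynomial coefficients, and $Q$ first occurs in $R_4$. If $E\ne|\xi|^2$, this series can be inverted term by term. In that case $\Sol_Q$ maps the burst \eqref{burst}, up to a negligible error, to $h^2$ times a burst with the same frequency and leading term $B_0/(E-|\xi|^2)$.

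Near $s=0$ we have $\gamma_j(s)=s\xi_j$ for $0\le j\le k$, and the phase in \eqref{packet} is $\xi_j\cdot x-|\xi_j|^2s/2$. So $v_{\{j\}}$ has the form \eqref{burst} with leading term $\gs_j(0,y-\sigma\xi_j)$, except that its terms decay only in $y-\sigma\xi_j$ and may grow polynomially in $\sigma$. The vectors $\xi_1,\dots,\xi_k$ are distinct by (E4). Hence the product of two of these packets is a burst near $(0,0)$, and by (E3) it is negligible elsewhere. The product of a burst with one of these packets, or with another burst, is again a burst.

We now apply \eqref{rec}, \eqref{amp} and Lemma \ref{lem:res}(b), with induction on $|I|$. For $2\le|I|<k$, the function $v_I$ is $h^{2|I|-2}$ times a burst of frequency $(E_I,\xi_I)$ with leading term
\[
\beta(t_0,p)^{|I|-1}A_I\prod_{j\in I}\gs_j(0,y-\sigma\xi_j).
\]
Consequently $P_Qv_{[k]}$ is $-h^{2k-4}$ times a burst of frequency $(1,\xi_0)$. Its phase is the phase $\varphi_0$ of a packet along $\gamma_0$. Thus, up to a negligible error,
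\[
P_Qv_{[k]}=-h^{2k-4}e^{i\varphi_0/h}\,G\Big(\frac s{\sqrt h},\frac{x-\gamma_0(s)}{\sqrt h}\Big),\qquad G=\sum_{m\ge0}h^{m/2}G_m,
\]
where the $G_m$ are Schwartz functions and
\[
G_0(\sigma,y)=\beta(t_0,p)^{k-1}N_{[k]}\prod_{j=1}^k\gs_j\big(0,y+\sigma(\xi_0-\xi_j)\big).
\]
The product is a Gaussian in $(\sigma,y)$. Its integral in $\sigma$ is therefore a Gaussian in $y$, which we denote by $\gs_0(0,y)$. Let $\gs_0(s,y)$ be its continuation along $\gamma_0$ as a leading profile. Each $G_m$ depends polynomially on the Taylor coefficients of $\beta$ at $(t_0,p)$. Modulo $O(h^{3/2})$, the potential enters $G$ only through the $k$ scalar factors of Lemma \ref{lem:packet}(b), evaluated at $s=0$.

Let $W(s,r)$ be the propagator of $P_Q$ in the time $s$. For $s$ near $s_0$, Duhamel's formula gives
\[
v_{[k]}(s)=\frac i2\,h^{2k-5/2}\int W(s,\sqrt h\,\sigma)\big[e^{i\varphi_0/h}G(\sigma,\cdot)\big]\,d\sigma
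\]
up to a negligible error. We apply Lemma \ref{lem:packet}(a) to the integrand. The terms of the resulting profile depend linearly and continuously on the data, and smoothly on the initial time $\sqrt h\,\sigma$. So we may expand in the initial time and integrate. It follows that, for $s$ near $s_0$, the function $h^{-a_k}v_{[k]}$ is a packet along $\gamma_0$ with leading profile
\begin{equation}\label{lead}
\tfrac i2\,N_{[k]}\,\beta(t_0,p)^{k-1}\gs_0(s,y).
\end{equation}
Modulo $O(h^{3/2})$, its profile is the one for $Q=0$ multiplied by
\begin{equation}\label{factor}
1+\frac{ih}2\Big(\sum_{j=1}^k\int_{s_j}^0\chi_jQ(t_0,\gamma_j)\,ds'+\int_0^sQ(t_0,\gamma_0)\,ds'\Big).
\end{equation}
For $k=1$ we have $\gamma_0=\gamma_1$ on $[0,s_0]$. Then Lemma \ref{lem:packet}(b) gives the same conclusion directly, with $\gs_0=\gs_1$ in place of \eqref{lead}, and $\beta$ does not occur.
\smallskip

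\textbf{Step 4. Arrival at the sensor.} Use normal coordinates at $z$, and put $s=s_0+\sqrt h\,\sigma$ again. At $x=z$ the phases of $v_{[k]}$ and $v_*$ are $(2s_0-s)/2$ and $E_*(2s_0-s)/2$. They cancel the oscillating factor in $\mathcal M_h$. The function
\[
\gs_0\big(s_0,-\sigma\dot\gamma_0(s_0)\big)\,\overline{\gs_*\big(s_0,-\sigma\dot\gamma_*(s_0)\big)}
\]
vanishes nowhere. We choose $\psi$ so that its integral against this function is non-zero. By \eqref{lead} and Lemma \ref{lem:res}(c), the main term on the right of \eqref{oneterm}, computed with $Q=0$, is
\[
c\,\beta(t_0,p)^{k-1}+h^{1/2}c_1(\beta)+h\,c_2(\beta)+O(h^{3/2})
\]
with $c\ne0$. For general $Q$, modulo $O(h^{3/2})$, this is multiplied by \eqref{factor} and by the complex conjugate of the factor in Lemma \ref{lem:packet}(b) for $\gamma_*$, both taken at $s=s_0$. The product of the two factors is $1+\frac{ih}2\Theta_e(Q)+O(h^2)$. This proves \eqref{signal}.
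\end{proof}

\section{The geometric case}\label{sec4}

\subsection{Determination of the source}
An experiment of order $k$ is described by finitely many parameters: points, times and initial velocities. The experiments of each order therefore form a separable metrizable space, on which $e\mapsto\Theta_e(q)$ is continuous for continuous $q$. Let $\mathcal E$ be a countable set of experiments which is dense in each of these spaces.

Let $e\in\mathcal E$ and $R\in\mathbb N$, and use the notation of Proposition \ref{prop:signal}. Define $\mathcal O_{e,R}$ to be the set of $f\in X$ for which there exist $f^0\in C_c^\infty((0,T)\times\omega)$ and $h>0$ such that
\begin{equation}\label{open}
h<\min\{1/R,\,h_0(e,f^0,R)\},\qquad C(e,f^0,R)\,h^{1/2}<1/R,\qquad\|f-f^0-F_h\|_X<h^{a+2}.
\end{equation}
This set is a union of open balls. For each $f^0$ it contains $f^0+F_h$ when $h$ is small, so it is dense. By Baire's theorem,
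\[
\mathcal G=\bigcap_{e\in\mathcal E}\ \bigcap_{R\ge1}\mathcal O_{e,R}
\]
is a dense $G_\delta$ subset of $X$. It does not depend on any choice of coefficients.

\begin{lemma}\label{lem:read}
Let $f\in\mathcal G$ and $e\in\mathcal E$. There is a sequence $h_R\to0$, depending only on $f$ and $e$, such that for all coefficients $V,\beta$ for which \eqref{NLS} has a solution $u$,
\begin{equation}\label{read}
h^{-a}\mathcal M_h\big(|u(\cdot,z)|^2\big)=\Phi_h(\beta,V+2\beta u)+o(h)\qquad\text{along }h=h_R.
\end{equation}
\end{lemma}

\begin{proof}
Choose $f^0_R$ and $h_R$ as in \eqref{open}. Then $f_R^0\to f$ in $X$. Apply Lemma \ref{lem:series}(a) at the source $f$. For large $R$, the sources $f^0_R$ and $f_R^0+F_{h_R}$ have solutions $u^0_R$ and $\tilde u_R$, and
\[
\|u_R^0-u\|_Y\to0,\qquad\|\tilde u_R-u\|_Y=O(h_R^{a+2}).
\]
The integer $J$ depends only on $e$. So for large $R$ the norms $\|V\|_{C^J}$, $\|\beta\|_{C^J}$ and $\|u^0_R\|_Y$ are at most $R$, and \eqref{signal} holds with right-hand side at most $h_R/R$. Replacing $\tilde u_R$ by $u$ in \eqref{signal} costs $O(h_R^2)$. Replacing $u^0_R$ by $u$ costs $o(h_R)$.
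\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $f\in\mathcal G$ and assume \eqref{data}. Put
\[
Q_j=V_j+2\beta_ju_j,\qquad q=Q_1-Q_2.
\]
These functions are continuous. By Lemma \ref{lem:read}, for every $e\in\mathcal E$ we have
\begin{equation}\label{compare}
\Phi_h(\beta_1,Q_1)-\Phi_h(\beta_2,Q_2)=o(h)\qquad\text{along }h=h_R.
\end{equation}

\textbf{Step 1. The non-linear coefficient.} The leading term in \eqref{compare} gives $\beta_1^{k-1}=\beta_2^{k-1}$ at $(t_0,p)$. By density of $\mathcal E$ this holds for every experiment. By Lemma \ref{lem:exist}(a), for almost every $p\in U$ and all $t_0$ it holds for two consecutive exponents, so $\beta_1(t_0,p)=\beta_2(t_0,p)$. By continuity $\beta_1=\beta_2$, which is (i). We write $\beta$ for this function.
\smallskip

\textbf{Step 2. Ray integrals.} We show that for every $t_0\in(0,T)$,
\begin{equation}\label{rays}
\int_\gamma q(t_0,\cdot)=0\quad\text{for each ray }\gamma\text{ from }\omega\text{ to }\Gamma\cup\{x:\beta(t_0,x)\ne0\}.
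\end{equation}
The terms $c_1$ and $c_2$ now cancel in \eqref{compare}, and we are left with
\[
\beta(t_0,p)^{k-1}\,\Theta_e(q)=0.
\]
By density this again holds for every experiment. Lemma \ref{lem:exist}(b) gives \eqref{rays} for the rays ending at almost every point $p$ with $\beta(t_0,p)\ne0$. A ray from $\omega$ to any other point of this open set is a limit of such rays, so \eqref{rays} holds for it too.

Now let $\gamma$ be a ray from $\omega$ to $z\in\Gamma$. Form an experiment of order one in which both $\gamma_1$ and $\gamma_*$ follow $\gamma$, with speeds $1$ and $\epsilon$, where $\epsilon^2$ is irrational. Then $\Theta_e(q)=0$. Multiplying by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{rays} for $\gamma$.
\smallskip

\textbf{Step 3. The potential.} Almost every point $p$ with $\beta(t_0,p)\ne0$ is the end of a ray from $\omega$. Differentiating \eqref{rays} with respect to the length of this ray gives $q(t_0,p)=0$. By continuity $q=0$ on $\supp\beta$. Outside $\supp\beta$ we have $q=V_1-V_2$, which vanishes under the hypothesis of (ii). Thus $Q_1=Q_2$; call this function $Q$. Since $V_j=Q-2\beta u_j$, both solutions satisfy the same equation
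\begin{equation}\label{same}
(i\p_t+\Delta_g+Q)u_j-\beta u_j^2=f,
\end{equation}
with zero initial and boundary values. The functions $Q$ and $u_j$ are bounded, so Gronwall's inequality in $L^2$ gives $u_1=u_2$. Hence $V_1=V_2$. \qed

\section{The Euclidean and Anosov cases}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
By the argument following \eqref{same}, it suffices to show that $q=0$. Fix $t_0\in(0,T)$ and write $q_0=q(t_0,\cdot)$. This function is H\"older continuous and has compact support in $M^\circ$. If $\beta(t_0,\cdot)\equiv0$ and $V_1(t_0,\cdot)=V_2(t_0,\cdot)$, then $q_0=0$. In all remaining cases, \eqref{rays} provides a non-empty open set $B$ such that $q_0$ integrates to zero over every ray from $\omega$ to $B$.

In the Euclidean case, extend $q_0$ by zero. Then $\int_0^\infty q_0(p+r\theta)\,dr=0$ for all $p\in B$ and $\theta\in\mathbb S^{n-1}$. Differentiating in $p$ along $\theta$ shows that $q_0=0$ in $B$. Integrating in $\theta$ shows that $q_0*|x|^{1-n}=0$ in $B$. A compactly supported distribution on $\R^n$, $n\ge2$, which vanishes on a non-empty open set together with its convolution with $|x|^{1-n}$, is zero \cite{IM}. Hence $q_0=0$.

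In the Anosov case, let $\lambda$ be a closed geodesic. By the specification property, for each $m$ there is a geodesic from $\omega$ to $B$ which shadows $\lambda$ closely for $m$ periods, and whose remaining part has length bounded independently of $m$. Along the shadowing part, the distance between the two orbits decays exponentially away from the ends; see \cite{KH} for both facts. Since $q_0$ is H\"older continuous, we get $0=m\int_\lambda q_0+O(1)$, and so $\int_\lambda q_0=0$. On a closed Anosov manifold, a H\"older function with zero integral over every closed geodesic vanishes. For smooth functions this is proved in \cite{DS}. The H\"older case reduces to it by the Liv\v sic theorem and the ellipticity of the normal operator \cite{Gui,GL}. Hence $q_0=0$.
\end{proof}

\section{Non-uniqueness}\label{sec6}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) By Lemma \ref{lem:series}(b), $u$ is smooth. Choose a non-empty open set $O\subset(0,T)\times(M^\circ\setminus\Gamma)$ on which $\beta\ne0$. If $u=0$ on $O$, we may add any non-zero element of $C_c^\infty(O)$ to $V$ without changing $u$. Otherwise shrink $O$ so that $u$ has no zeros there. Take a real $\phi\in C_c^\infty(O)$ with $\phi\not\equiv0$, and put $\tilde u=e^\phi u$. Define
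\[
\tilde V=\frac{f-(i\p_t+\Delta_g)\tilde u-\beta\tilde u^2}{\tilde u}\quad\text{in }O,\qquad\tilde V=V\quad\text{elsewhere}.
\]
Then $\tilde V=V$ outside $\supp\phi$, so $\tilde V$ is smooth. The function $\tilde u$ solves \eqref{NLS} with coefficients $\tilde V,\beta$, and it agrees with $u$ on $(0,T)\times\Gamma$. Since $\tilde u\ne u$, uniqueness for the direct problem gives $\tilde V\ne V$.

(b) The example uses isospectral potentials, as do the counterexamples for disjoint data in \cite{DKN}. Let $x\in[0,1]$ be the axial coordinate, and put $\omega=\{0<x<1/4\}$ and $\Gamma=\{3/4<x<1\}$. Any two interior points are joined by a geodesic, so $M^\circ$ is illuminated. Take a real $V_1\in C_c^\infty((1/4,3/4))$, independent of $t$, such that $V_2(x)=V_1(1-x)$ differs from $V_1$.

Let $H_j=-\p_x^2-V_j$ on $[0,1]$, with Dirichlet conditions. For non-real $\zeta$ and $y<x$, the kernel of $(H_j-\zeta)^{-1}$ is $\phi_j^-(y)\phi_j^+(x)/\mathcal W_j$. Here $\phi_j^-$ and $\phi_j^+$ solve $(H_j-\zeta)\phi=0$ and vanish at $0$ and $1$ respectively, with unit inward derivative, and $\mathcal W_j$ is their Wronskian. We have $\phi_2^\pm(x)=\phi_1^\mp(1-x)$, so $\mathcal W_1=\mathcal W_2$. Also $\phi_1^-=\phi_2^-$ on $(0,1/4)$ and $\phi_1^+=\phi_2^+$ on $(3/4,1)$. Thus the two resolvents agree as maps from $L^2(0,1/4)$ to $L^2(3/4,1)$. By the spectral theorem, so do the groups $e^{-itH_j}$. The propagators on the cylinder are $e^{-itH_j}\otimes e^{it\Delta_{\mathbb S^1}}$, and Duhamel's formula gives $u_1=u_2$ on $(0,T)\times\Gamma$.
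\end{proof}

\end{document}
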